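\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tgr}{\widetilde{\gr}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\tors}{\mathrm{torsion}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}

\begin{document}

\title{Winding and the relative $\qq$-grading on\\ Heegaard Floer homology}
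\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ozsv\'ath and Szab\'o used $4$-manifolds to put an absolute $\qq$-grading on the Heegaard Floer homology of a $3$-manifold in its torsion $\spinc$ structures. Lee and Lipshitz proved that differences of degrees can be computed in finite covering spaces. We give a short proof of their theorem. In a suitably wound surgery diagram, the discrepancy between the two gradings is both polynomial and periodic along a progression of generators, and so it vanishes.
\end{abstract}

\section{Introduction}

Let $Y$ be a closed, connected, oriented $3$-manifold. In \cite{OS1}, P.~Ozsv\'ath and Z.~Szab\'o defined a group $\HF(Y,\ft)$ for each $\spinc$ structure $\ft$ on $Y$. It has a relative $\zz$-grading $\gr$ when $c_1(\ft)$ is torsion. In \cite{OS4} they refined $\gr$ to an absolute $\qq$-grading $\tgr$, which makes it possible to compare degrees across the summands of
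\[
\HF(Y,\tors)=\bigoplus_{c_1(\ft)\text{ torsion}}\HF(Y,\ft).
\]

In \cite{LL}, D.~Lee and R.~Lipshitz constructed a relative $\qq$-grading $\Gr$ on this group from finite covers of $Y$, and showed that it is the one induced by $\tgr$. These are Theorems~\ref{main} and~\ref{agree} below, and the second is the difficult one. Their proof of it studies the spin bordism of $B\zz/n$ in order to connect $Y$ equivariantly to a union of lens spaces. It then follows both gradings through connected sums, surgeries and covers of Heegaard triples, and ends with a computation for lens spaces.

In this paper we prove both theorems, for every $Y$, without these steps. We present $Y$ by surgery on a link in $S^3$ and wind the framing curves around the meridians. This produces generators $\yy(0),\yy(1),\dots$ whose $\spinc$ structures run through a prescribed arithmetic progression. Each of the two gradings of $\yy(r)$ is a quadratic polynomial in $r$. They agree whenever the progression returns to its starting point, so they agree for all $r$. No coefficient of either polynomial has to be evaluated. Apart from the definitions and invariance of $\gr$ and $\tgr$, the only input is Ozsv\'ath and Szab\'o's formula for the first Chern class of a triangle.

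Our construction of $\Gr$ is that of \cite{LL}, shortened by working in one fixed cover. The formula for $\Gr$ in terms of rational domains is also from \cite{LL}; it is quoted and applied in \cite{LOT,NW}. Winding, and the triangles it creates, come from \cite[Section 5]{OS1} and \cite[Section 4]{OSknot}. The closest computation we know is due to S.~Sarkar \cite[Section 5.1]{Sarkar}, who used his general index formula to check that two triangles with the same corners give the same value of $\tgr$. We place the dual spider as he does, but do not need his index formula. V.~Ramos and Y.~Huang \cite{RH} give another approach to $\tgr$, through a grading by plane fields, which we do not use. What we believe to be new is the comparison by polynomiality and periodicity.

As in \cite{LL}, we discuss only $\HF$; the gradings on the other versions are obtained by giving $[\xx,i]$ the degree of $\xx$ plus $2i$. Section~2 constructs $\Gr$, Section~3 recalls $\tgr$, and Section~4 compares them.

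\section{Gradings from covering spaces}

\subsection{Review of domains and Heegaard moves}\label{review}

The facts in this subsection are standard; see \cite{OS1}, \cite[Section 4]{Lip} and \cite[Sections 3 and 4]{OSlink}.

Let $\cS=(\Sigma,\alphas,\betas,\mathbf z)$ be an $\ell$-pointed Heegaard diagram for $Y$. We regard a generator $\xx\in\torus_\alpha\cap\torus_\beta$ as a $0$-chain in $\Sigma$. Its $\spinc$ structure $s(\xx)$ is represented by the gradient of a compatible Morse function, altered to be nonvanishing in balls around the flowlines through $\xx$ and $\mathbf z$. We call $\xx$ \emph{torsion} if $c_1(s(\xx))$ is torsion. If $a\subset\alphas$ and $b\subset\betas$ are $1$-chains with $\partial a=\partial b=\yy-\xx$, then
\begin{equation}\label{eps}
s(\yy)-s(\xx)=\pm\PD[a-b],
\end{equation}
with a sign that depends only on conventions \cite[Lemma 2.19]{OS1}.

A \emph{rational domain from $\xx$ to $\yy$} is a $\qq$-linear combination $A$ of the regions of $\Sigma\smallsetminus(\alphas\cup\betas)$ that has multiplicity zero at the basepoints and satisfies $\partial\partial_\alpha A=\yy-\xx$. Here $\partial_\alpha A$ is the part of $\partial A$ on $\alphas$. An integral domain exists exactly when $s(\xx)=s(\yy)$. Put
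\[
\mu_{\xx,\yy}(A)=e(A)+n_\xx(A)+n_\yy(A).
\]
The Euler measure $e$ is linear, and takes the value $\chi-c/4$ on a region with $c$ corners. The number $n_\xx(A)$ is the sum, over the points of $\xx$, of the average of the four adjacent multiplicities of $A$. If $s(\xx)=s(\yy)$ is torsion, then
\begin{equation}\label{gr}
\gr(\xx,\yy)=\mu_{\xx,\yy}(A)\quad\text{for every integral domain $A$ from $\xx$ to $\yy$}.
\end{equation}
This function is additive: $\gr(\xx,\yy)+\gr(\yy,\mathbf w)=\gr(\xx,\mathbf w)$. By a relative $\qq$-grading on $\CF(\cS,\tors)$ we mean an additive $\qq$-valued function on pairs of torsion generators.

Homology is computed from \emph{weakly admissible} diagrams, in which every nonzero periodic domain has multiplicities of both signs. Joining the regions that contain basepoints by $\ell-1$ tubes turns $\cS$ into a singly pointed diagram for $Y\#(\#^{\ell-1}S^1\times S^2)$. \emph{Tubing} does not change the generators, which of them are torsion, the domains, or the differential.

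Any two weakly admissible singly pointed diagrams for $Y$ are connected, through such diagrams, by moves missing the basepoint and their inverses. The moves are transverse isotopies, finger moves creating two intersection points, handleslides, and stabilizations next to the basepoint. A move sends each generator $\xx$ to a generator $\xx'$ with the same $\spinc$ structure: keep the old intersection points, and add the new one in a stabilization. It also induces an isomorphism $\Phi$ on homology. If $\xx$, $\yy$ and a nonzero homogeneous class $\xi$ lie in one torsion $\spinc$ structure, then
\begin{equation}\label{moves}
\gr(\xx',\yy')=\gr(\xx,\yy),\qquad \gr(\Phi\xi,\xx')=\gr(\xi,\xx).
\end{equation}
For a stabilization, $\Phi$ is induced by $\xx\mapsto\xx'$. For the other moves, $\Phi$ counts classes of index zero that miss the basepoint. A constant disk or a small triangle is such a class from $\xx$ to $\xx'$, and \eqref{moves} follows from additivity of the index. The first equality does not require admissibility, and by tubing it holds for all $\ell$.

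\subsection{The covering space grading}

Let $p:\tilde Y\to Y$ be a connected $n$-fold cover. Pulling back a compatible Morse function shows that the preimage $\tilde\cS$ of $\cS$ is an $n\ell$-pointed diagram for $\tilde Y$. The full preimage $\tilde\xx$ of a generator is a generator, and we extend $\xx\mapsto\tilde\xx$ linearly. The vector field representing $s(\xx)$ pulls back to one representing $s(\tilde\xx)$, so $s(\tilde\xx)=p^*s(\xx)$. The preimage $\tilde A$ of a rational domain from $\xx$ to $\yy$ is a rational domain from $\tilde\xx$ to $\tilde\yy$, and term by term
\begin{equation}\label{mult}
\mu_{\tilde\xx,\tilde\yy}(\tilde A)=n\,\mu_{\xx,\yy}(A).
\end{equation}

\begin{thm}[Lee--Lipshitz]\label{main}
There is exactly one way to assign a relative $\qq$-grading $\Gr$ on $\CF(\cS,\tors)$ to every multi-pointed diagram $\cS$ so that:
\begin{enumerate}
\item[(a)] on each summand $\CF(\cS,\ft)$, the grading $\Gr$ is $\gr$;
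\item[(b)] $\Gr(\xi,\eta)=\frac1n\Gr(\tilde\xi,\tilde\eta)$ for every connected $n$-fold cover and all homogeneous $\xi,\eta$.
\end{enumerate}
Any two torsion generators are joined by a rational domain $A$, and for every such $A$,
\begin{equation}\label{Gr}
\Gr(\xx,\yy)=\mu_{\xx,\yy}(A).
\end{equation}
For weakly admissible $\ell$-pointed diagrams of $Y$, the grading descends to the group $\HF(Y\#(\#^{\ell-1}S^1\times S^2),\tors)$. There it is independent of the diagram, and equals the grading obtained from singly pointed diagrams of the connected sum.
\end{thm}

\begin{proof}
Write $H_1(Y)=T\oplus F$ with $T$ finite and $F$ free. Let $p:\tilde Y\to Y$ be the cover given by $\pi_1(Y)\to T$, of degree $n=|T|$. The image of $p_*$ on $H_1$ lies in $F$. Hence $p^*$ on the torsion subgroup $\Ext(H_1(Y),\zz)$ of $H^2(Y)$ factors through $\Ext(F,\zz)=0$. Torsion $\spinc$ structures differ by torsion classes, so they all have the same pullback. Properties (a) and (b) therefore force
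\begin{equation}\label{def}
\Gr(\xx,\yy)=\tfrac1n\gr(\tilde\xx,\tilde\yy).
\end{equation}
We take this as the definition. It is additive because $\gr$ is.

Let $B$ be an integral domain from $\tilde\xx$ to $\tilde\yy$. Then $\frac1np_*B$ is a rational domain from $\xx$ to $\yy$. Given any such domain $A$, choose $q>0$ so that $B+q(\tilde A-B)$ is integral. By \eqref{gr}, the linear function $\mu_{\tilde\xx,\tilde\yy}$ takes the same value on this domain as on $B$. Thus $\mu_{\tilde\xx,\tilde\yy}(\tilde A)=\gr(\tilde\xx,\tilde\yy)$, and \eqref{mult} gives \eqref{Gr}. Now (a) follows from \eqref{gr}, and (b) follows from \eqref{mult} applied to an arbitrary cover.

By (a), $\Gr$ descends to homology. By \eqref{Gr} it is unchanged by tubing, so it remains to prove invariance when $\ell=1$. A Heegaard move on $\cS$ lifts to $n$ moves of the same kind on $\tilde\cS$, which together send $\tilde\xx$ to the preimage of $\xx'$. So \eqref{moves} and \eqref{def} give $\Gr(\xx',\yy')=\Gr(\xx,\yy)$. For nonzero homogeneous classes $\xi$ and $\eta$, choose generators $\xx$ and $\yy$ in their respective $\spinc$ structures. Then
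\[
\Gr(\Phi\xi,\Phi\eta)=\gr(\Phi\xi,\xx')+\Gr(\xx',\yy')+\gr(\yy',\Phi\eta)=\Gr(\xi,\eta).\qedhere
\]
\end{proof}

\section{Surgery and the Ozsv\'ath--Szab\'o grading}\label{OS}

Everything in this section is from \cite{OS4}. Present $Y$ as surgery on a framed $m$-component link in $S^3$, and let $W$ be the resulting bordism from $S^3$ to $Y$. Let $(\Sigma,\alphas,\betas,\gammas,z)$ be a genus $g$ Heegaard triple subordinate to the link \cite[Section 4.1]{OS4}. Then $(\Sigma,\alphas,\betas)$ represents $S^3$ and $(\Sigma,\alphas,\gammas)$ represents $Y$. For $i\le m$, the curve $\beta_i$ is a meridian of the $i$th component, and the framing curve $\gamma_i$ crosses it once. For $i>m$, the curves $\beta_i$ and $\gamma_i$ are small perturbations of each other that cross twice. There are no other points in $\betas\cap\gammas$. Being meridians, $\beta_1,\dots,\beta_m$ generate $H_1(Y)=H_1(\Sigma)/\langle\alphas,\gammas\rangle$.

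Let $\xx\in\torus_\alpha\cap\torus_\beta$ lie in the degree of the generator of $\HF(S^3)$, and let $\theta\in\torus_\beta\cap\torus_\gamma$ be the top generator. A Whitney triangle $\psi\in\pi_2(\xx,\theta,\yy)$ determines a $\spinc$ structure $s(\psi)$ on $W$ that extends $s(\yy)$. If $\yy$ is torsion and $n_z(\psi)=0$, then \cite[Formula (12)]{OS4} sets
\begin{equation}\label{tgr}
\tgr(\yy)=-\ind(\psi)+\frac{c_1(s(\psi))^2-2\chi(W)-3\sigma(W)}4 .
\end{equation}
Here $\ind$ is the Maslov index, and the square is a quadratic form on the kernel of the map $H^2(W;\qq)\to H^2(\partial W;\qq)$.

For a fixed $\spinc$ structure on $W$ extending $\ft$, this formula defines a lift of $\gr$ on $\CF(Y,\ft)$. The induced grading on $\HF(Y,\ft)$ is independent of all choices \cite[Theorem 7.1]{OS4}. Two lifts of $\gr$ differ by a constant, and the constant is zero if they agree on a nonzero homology class. Consequently, whichever triangles are used in \eqref{tgr},
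\begin{equation}\label{lift}
\tgr(\yy)-\tgr(\yy')=\gr(\yy,\yy')\qquad\text{if } s(\yy)=s(\yy')=\ft\text{ and }\HF(Y,\ft)\ne0 .
\end{equation}

We also need the Chern class formula \cite[Proposition 6.3]{OS4}. A \emph{triply periodic domain} is an integral $2$-chain $P$ in $\Sigma$, with $n_z(P)=0$, whose boundary is a combination of $\alpha$-, $\beta$- and $\gamma$-circles. It defines a class $H(P)\in H_2(W)$, and these classes span $H_2(W;\qq)$. Represent $\psi$ by a map $\phi:\Delta\to\Sym^g(\Sigma)$. Choose a \emph{dual spider}: a generic interior point $o\in\Delta$, with arcs from $o$ to the three edges. The images of the arcs are $1$-chains $a_\alpha,a_\beta,a_\gamma$ in $\Sigma$. Then
\begin{equation}\label{chern}
\langle c_1(s(\psi)),H(P)\rangle=e(P)+\#\partial P+2\Bigl(n_{\phi(o)}(P)+\sum_{\eta\in\{\alpha,\beta,\gamma\}}a_\eta\cdot\partial'_\eta P\Bigr).
\end{equation}
Here $\#\partial P$ counts boundary circles with multiplicity, and $\partial'_\eta P$ is a small pushoff of $\partial_\eta P$ to a side determined by $P$.

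\section{Proof that the gradings agree}

\begin{thm}[Lee--Lipshitz]\label{agree}
For all nonzero homogeneous $\xi,\eta\in\HF(Y,\tors)$,
\[
\Gr(\xi,\eta)=\tgr(\xi)-\tgr(\eta).
\]
\end{thm}

Both gradings are invariants, so we may compare them in a diagram of our choice. We construct the diagram, show that both gradings are polynomial along lines of generators in it, and then use periodicity.

Start with a triple as in Section~\ref{OS} for which $(\Sigma,\alphas,\gammas,z)$ is weakly admissible; this is arranged by an isotopy of $\alphas$ \cite[Section 5]{OS1}. Fix $\xx$ and $\theta$ as there, with coordinates $x_i,\theta_i\in\beta_i$. Choose thin disjoint open annuli $U_i\supset\beta_i$ that miss $z$. For $i\le m$, give $U_i$ oriented coordinates $(u,h)\in\rr/\zz\times\rr$ in which $\beta_i$ is a horizontal circle, $\gamma_i$ is the line $u=\frac12$, and $\alphas$ consists of vertical lines, with $x_i$ on $u=0$. Orient $\beta_i$ by increasing $u$.

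Given an integer $N\ge1$, make two isotopies in each $U_i$ with $i\le m$:
\begin{itemize}
\item Replace $\gamma_i$ by the graph $u=f(h)\bmod 1$. Here $f:\rr\to\rr$ satisfies $f(h)=h$ for $|h|\le N+1$ and $f(h)=\frac12$ for large $|h|$, and is otherwise generic.
\item Slide $\beta_i$ to the height $h=-N-\frac12$, carrying $x_i$ and $\theta_i$ along.
\end{itemize}
The triple is still subordinate to the link. The diagram $(\Sigma,\alphas,\gammas,z)$ is still weakly admissible, because each of its old regions contains a point outside the support of the isotopy, and periodic domains keep their multiplicities at these points.

For $k\in\zz^m$ with all $|k_i|\le N$, define $\yy_k\in\torus_\alpha\cap\torus_\gamma$ and $\psi_k\in\pi_2(\xx,\theta,\yy_k)$ as follows. For $i\le m$, take the triangle
\[
\{(u,h)\in\rr^2:\ -N-\tfrac12\le h\le u\le k_i\}
\]
and project it to $U_i$. Its sides lie on $\beta_i$, $\alphas$ and $\gamma_i$. Two of its vertices map to $\theta_i$ and $x_i$, and the image of the third vertex $(k_i,k_i)$ is the $i$th coordinate of $\yy_k$. For $i>m$, take the usual small triangle in $U_i$ with vertices $\theta_i$, $x_i$ and the point of $\alphas\cap\gamma_i$ nearest to $x_i$. That point is the $i$th coordinate of $\yy_k$, and it does not depend on $k$.

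Let $\psi_k$ be the product of these $g$ triangles. They lie in disjoint annuli, so the index of $\psi_k$ is the sum of their indices. Each is immersed with three convex corners, and therefore
\begin{equation}\label{index}
\ind(\psi_k)=0,\qquad n_z(\psi_k)=0 .
\end{equation}

\begin{lem}\label{spin}
We have $s(\yy_k)=s(\yy_0)+\lambda(k)$, where $\lambda:\zz^m\to H^2(Y)$ is the surjective homomorphism $\lambda(k)=\pm\PD\sum k_i[\beta_i]$. Neither $s(\yy_0)$ nor $\lambda$ depends on $N$.
\end{lem}

\begin{proof}
Going from $\yy_0$ to $\yy_k$ along $\gammas$ and back along $\alphas$ winds $k_i$ times around $U_i$, so \eqref{eps} gives the formula. The map $\lambda$ is onto because the meridians generate $H_1(Y)$. Any two of the functions $f$ agree on $[-1,1]$. Interpolating linearly between them is an isotopy of $\gammas$ that is fixed near $\yy_0$ and $z$, and so preserves $s(\yy_0)$.
\end{proof}

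Now fix $j,v\in\zz^m$ such that $\yy_j$ is a torsion generator and $\lambda(v)$ is a torsion class. For the integers $r$ with all $|j_i+rv_i|\le N$, write
\[
\yy(r)=\yy_{j+rv},\qquad \psi(r)=\psi_{j+rv}.
\]
Every $\yy(r)$ is torsion. We compute $\tgr(\yy(r))$ using the triangle $\psi(r)$.

\begin{lem}\label{poly1}
The function $r\mapsto\tgr(\yy(r))$ is a polynomial of degree at most two.
\end{lem}

\begin{proof}
By \eqref{tgr} and \eqref{index}, it is enough to show that $c_1(s(\psi_k))\in H^2(W;\qq)$ is an affine function of $k$. We apply \eqref{chern}. In the $i$th triangle, for $i\le m$, put the center of the spider at a fixed point just inside the corner $\theta_i$. Use fixed short arcs to the $\beta$- and $\gamma$-sides, and a horizontal arc to the $\alpha$-side. For $i>m$ use fixed spiders.

Increasing $k_i$ by one adds a circle parallel to $\beta_i$ to the chain $a_\alpha$, and changes nothing else in \eqref{chern}. So it changes $\langle c_1(s(\psi_k)),H(P)\rangle$ by $2\,\beta_i\cdot\partial_\alpha P$, which is independent of $k$.
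\end{proof}

\begin{lem}\label{poly2}
The function $r\mapsto\Gr(\yy(0),\yy(r))$ is a polynomial of degree at most two.
\end{lem}

\begin{proof}
Let $D(r)$ be the domain of $\psi(r)$ minus the domain of $\psi(0)$. Then
\[
\partial\partial_\alpha D(r)=\yy(r)-\yy(0),\qquad \partial_\beta D(r)=r\sum v_i\beta_i .
\]
The class $\sum v_i[\beta_i]$ vanishes in $H_1(Y;\qq)$. So there is a rational $2$-chain $P$ whose boundary is $\sum v_i\beta_i$ plus a combination of $\alpha$- and $\gamma$-circles. After subtracting a multiple of $\Sigma$, we have $n_z(P)=0$. The chain $D(r)-rP$ has no boundary along $\betas$, so it is a rational domain from $\yy(0)$ to $\yy(r)$ in $(\Sigma,\alphas,\gammas,z)$. The definitions of $e$ and $n_\yy$ make sense for $2$-chains in the triple, and are unaffected by subdivision along $\betas$. Thus \eqref{Gr} gives
\begin{equation}\label{split}
\Gr(\yy(0),\yy(r))=\mu_{\yy(0),\yy(r)}(D(r))-r\bigl(e(P)+n_{\yy(0)}(P)+n_{\yy(r)}(P)\bigr).
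\end{equation}

The first term is $r\sum v_i$. To see this, fix $i\le m$ and put $c=j_i$ and $d=j_i+rv_i$. If $c<d$, the part of $D(r)$ in $U_i$ is the projection of the trapezoid
\[
\{c\le u\le d,\ -N-\tfrac12\le h\le u\},
\]
which has Euler measure zero; see Figure~\ref{fig}. The lifts of the $i$th coordinate of $\yy(0)$ are the points $(w,c)$ with $w\in\zz$. One is a corner of the trapezoid, $d-c-1$ are interior, and one is on an edge. The $i$th coordinate of $\yy(r)$ has just one lift in the trapezoid, the corner $(d,d)$. So $U_i$ contributes
\[
\tfrac14+(d-c-1)+\tfrac12+\tfrac14=d-c=rv_i .
\]
If $c>d$, exchanging $c$ and $d$ and negating the chain gives the same answer. If $c=d$, the chain is zero in $U_i$.

Finally, $n_{\yy_k}(P)$ is an affine function of $k$. Indeed, increasing $k_i$ by one translates the $i$th coordinate of $\yy_k$ upward by one unit. A point in any of its four adjacent quadrants then crosses $\gamma_i$ once, always in the same direction, and crosses no other curve. So $n_{\yy_k}(P)$ changes by the coefficient of $\gamma_i$ in $\partial P$, up to a fixed sign. The second term of \eqref{split} is therefore a polynomial of degree at most two.
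\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!12] (-1,-2.5)--(1,-2.5)--(1,1)--(-1,-1)--cycle;
\draw (-3.2,-2.5)--(2.4,-2.5) node[right]{$\beta_i$};
\draw (-2.9,-2.9)--(1.8,1.8) node[right]{$\gamma_i$};
\draw (-1,-2.9) node[below]{$u=c$} --(-1,1.8) node[above]{$\alphas$};
\draw (1,-2.9) node[below]{$u=d$} --(1,1.8) node[above]{$\alphas$};
\fill (-2.5,-2.5) circle (1.5pt) node[above left]{$\theta_i$};
\fill (-1,-1) circle (2.5pt) node[above left]{$\frac14$};
\fill (0,-1) circle (2.5pt) node[below]{$1$};
\fill (1,-1) circle (2.5pt) node[right]{$\frac12$};
\draw[fill=white] (1,1) circle (2.5pt) node[below right]{$\frac14$};
\end{tikzpicture}
\caption{The trapezoid in the universal cover of $U_i$, for $d-c=2$. Lifts of $\yy(0)$ (solid) and of $\yy(r)$ (hollow) are labeled by their contributions.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{agree}]
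Let $\ft$ and $\ft'$ be the $\spinc$ structures of $\xi$ and $\eta$, and let $n$ be the order of the torsion class $\ft'-\ft$. By Lemma~\ref{spin}, we can first choose $j$ and $v$ with
\[
s(\yy_0)+\lambda(j)=\ft,\qquad \lambda(v)=\ft'-\ft,
\]
and then choose $N$ so large that $\yy(r)$ is defined for $0\le r\le2n$. We have $s(\yy(r))=\ft+r(\ft'-\ft)$. By Lemmas~\ref{poly1} and~\ref{poly2},
\[
\delta(r)=\tgr(\yy(0))-\tgr(\yy(r))-\Gr(\yy(0),\yy(r))
\]
is a polynomial of degree at most two.

The generators $\yy(0)$, $\yy(n)$ and $\yy(2n)$ all represent $\ft$, and $\HF(Y,\ft)\ne0$. So \eqref{lift} and Theorem~\ref{main}(a) give $\delta(0)=\delta(n)=\delta(2n)=0$. Hence $\delta$ vanishes identically, and in particular $\delta(1)=0$. Since $\yy(0)$ represents $\ft$ and $\yy(1)$ represents $\ft'$, and both gradings lift $\gr$,
\begin{align*}
\Gr(\xi,\eta)&=\gr(\xi,\yy(0))+\Gr(\yy(0),\yy(1))+\gr(\yy(1),\eta)\\
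&=\gr(\xi,\yy(0))+\tgr(\yy(0))-\tgr(\yy(1))+\gr(\yy(1),\eta)\\
&=\tgr(\xi)-\tgr(\eta).\qedhere
\end{align*}
\end{proof}

\end{document}
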